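\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Acc}{{\rm Acc}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ch}{\check}

\begin{document}

\title{Real Schur roots and isotropic Schur rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a connected acyclic quiver. We determine the rays to which the real Schur roots of $Q$ accumulate, with no hypothesis on the signature of the Tits form. They form the closure of the set of isotropic Schur rays, which are the analogues with real coordinates of the isotropic Schur roots. If $Q$ is wild, they also form the closure of the set of accumulation points of the wild subcategories of rank two. A dimension vector is an accumulation point if and only if its canonical decomposition involves only isotropic Schur roots, or equivalently, if and only if it is orthogonal to itself. We show by an example that the last criterion fails for irrational rays. We also prove that the multiplicity of a real Schur root in the canonical decomposition is a continuous piecewise linear function. These results settle the questions left open by Paquette.
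\end{abstract}

\maketitle

\section*{Introduction}

By the work of Kac, the dimension vectors of the indecomposable representations of an acyclic quiver $Q$ are the positive roots of a Kac-Moody root system. When $Q$ is wild there is no hope of listing the representations, but one may still ask how the roots are distributed. A natural first step is to find the directions in which the real roots go to infinity. This was studied for all Coxeter groups by Hohlweg, Labb\'e and Ripoll \cite{HLR}, who proved that the limit directions coming from dihedral reflection subgroups are dense among all of them, and then by Dyer, Hohlweg and Ripoll \cite{DHR}, who related these directions to the imaginary cone. The real roots that matter most in representation theory are the real Schur roots, that is, the dimension vectors of the exceptional representations. They are not permuted by the Weyl group, so the results just mentioned do not apply to them.

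\medskip

The set $\Acc(Q)$ of accumulation points of real Schur roots was introduced by Paquette \cite{Paq}. He proved that it contains the isotropic Schur roots, and that the canonical decomposition of a rational point of $\Acc(Q)$ involves only isotropic Schur roots \cite[Theorem 5.5]{Paq}. For weakly hyperbolic quivers, whose Tits form has signature $(n-1,1)$, he proved that $\Acc(Q)$ is the closure of the set $\Acc_2(Q)$ of accumulation points of the wild subcategories of rank two \cite[Theorem 5.16]{Paq}. He left open the case of other signatures, asked whether a rational accumulation point can fail to be an isotropic Schur root, and conjectured that the normalized multiplicity of a real Schur root in the canonical decomposition is continuous \cite[Section 6]{Paq}. The isotropic Schur roots themselves were later studied in detail by Paquette and Weyman \cite{PW}.

\medskip

Here we describe $\Acc(Q)$ for every connected acyclic quiver. The generic dimensions $\hom(d,e)$ and $\ext(d,e)$ extend continuously to non-negative real vectors. We say that such a vector $x$ spans a \emph{Schur ray} if it is not the sum of two non-proportional vectors $x',x''$ with $\ext(x',x'')=\ext(x'',x')=0$. Let $\cS(Q)$ be the set of Schur rays on which the Tits form vanishes; its rational points are the isotropic Schur roots. Our main theorem states that
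$$\Acc(Q)=\overline{\cS(Q)},\qquad\text{and}\qquad \Acc(Q)=\overline{\Acc_2(Q)}\ \text{ if $Q$ is wild.}$$
Every accumulation point lies in the closed set
$$\cZ(Q)=\{x \mid \hom(x,x)=\ext(x,x)=0\},$$
and the simplest possible answer would be $\Acc(Q)=\cZ(Q)$. We prove that the two sets have the same rational points, which gives the converse of Paquette's necessary condition and a positive answer to his question. We also prove that they are equal for weakly hyperbolic quivers. In general, however, the equality is false. What remains true is that $\cZ(Q)$ consists of the sums of pairwise orthogonal accumulation points.

\medskip

Section one fixes the notation and contains a lemma on the Coxeter transformation. In Section two, we extend $\hom$ and $\ext$ to real vectors and prove the continuity conjecture (Theorem \ref{TheoMult}). In Section three, we prove the density of $\Acc_2(Q)$ (Theorem \ref{TheoRankTwo}). The point is that the spectral radius of the perpendicular category of an exceptional representation $X$ tends to infinity as $X$ approaches an accumulation point, with two exceptions. In Section four, we find the rational accumulation points (Theorem \ref{TheoRational}). Finally, in Section five, we prove the description by Schur rays (Theorem \ref{TheoMain}) and give the example where $\Acc(Q)\ne\cZ(Q)$.

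\section{Roots, exceptional subcategories and the Coxeter transformation}

Throughout, $k$ is an algebraically closed field and $Q$ is an acyclic quiver with $n$ vertices, which is assumed to be connected only when we say so. We write $\rep(Q)$ for its category of finite dimensional representations and $d_M$ for the dimension vector of $M$.

\subsection{Roots and accumulation points}

Let $A_{ij}$ be the number of arrows $i\to j$. The Euler form is $\langle x,y\rangle=x^T(\Id-A)y$, and it is non-degenerate. We set $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ and $q(x)=\langle x,x\rangle$. The simple roots are denoted $e_i$. A real root $\alpha$ defines a reflection $\sigma_\alpha(x)=x-(x,\alpha)\alpha$ in the Weyl group $\mathcal W$. A Schur root is the dimension vector of a representation with endomorphism ring $k$. An imaginary root $\beta$ satisfies $q(\beta)\le0$, and it is isotropic if $q(\beta)=0$.

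Let $\R^n_+$ be the cone of non-negative vectors. For $0\neq x\in\R^n_+$, let $s(x)$ be the sum of its entries and put $\ch x=x/s(x)$. The rays of $\R^n_+$ are topologized by means of these normalized vectors, and we identify a set of rays with the set of nonzero vectors lying on them. Thus $u\in\Acc(Q)$ if there are pairwise distinct real Schur roots $\alpha_j$ with $\ch\alpha_j\to\ch u$. The set $\Acc(Q)$ is closed. Since $s(\alpha_j)\to\infty$ and $q(\alpha_j)=1$, the form $q$ vanishes on it.

The following is standard in the theory of the imaginary cone; see \cite[Chapter 5]{KacBook}.

\begin{Lemma}\label{LemmaCone}
Let each of $u,v$ be a point of $\Acc(Q)$ or a positive imaginary root. Then $wu\in\R^n_+$ for all $w\in\mathcal W$, and $(u,v)\le0$.
\end{Lemma}

\begin{proof}
An element of $\mathcal W$ preserves the positive imaginary roots and sends only finitely many positive real roots to negative ones. This gives the first statement. If $v$ is an imaginary root, choose $w$ with $(wv,e_i)\le0$ for all $i$; then $(u,v)=(wu,wv)\le0$. If $\ch v=\lim\ch\alpha_j$, then $\sigma_{\alpha_j}(u)\in\R^n_+$ gives $(u,\ch\alpha_j)\le s(u)/s(\alpha_j)^2$, and we pass to the limit.
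\end{proof}

\subsection{Exceptional subcategories}

We recall some facts from \cite{CB1,Sch1}. A sequence $E=(X_1,\dots,X_r)$ of exceptional representations is an \emph{exceptional sequence} if $\Hom(X_i,X_j)=\Ext^1(X_i,X_j)=0$ for $i<j$. We call the thick subcategory $\A=\C(E)$ that it generates an \emph{exceptional subcategory} of \emph{rank} $r$. It is equivalent to the category of representations of an acyclic quiver with $r$ vertices, and we apply to $\A$ the terminology of that quiver. Its real Grothendieck group is identified, compatibly with the Euler forms, with the span $H(\A)\subseteq\R^n$ of the $d_{X_i}$. In particular, $\Acc(\A)\subseteq\Acc(Q)$.

We write $\A^\perp$ for the category of those $M$ such that $\Hom(X,M)=\Ext^1(X,M)=0$ for all $X\in\A$. It is exceptional of rank $n-r$. The sequence $E$ can be completed, on either side, to an exceptional sequence of length $n$. If $(F,E)$ is such a completion, then $\A=\C(F)^\perp$ and
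$$H(\A)=\{x\mid\langle d_R,x\rangle=0\text{ for all $R$ in $F$}\}.$$

If $(X,Y)$ is an exceptional sequence, then one of $\Hom(Y,X)$ and $\Ext^1(Y,X)$ vanishes, and $\sigma_{d_X}(d_Y)$ is a real Schur root up to sign. By the first fact, $(d_X,d_Y)=0$ if and only if there are no morphisms and no extensions between $X$ and $Y$. Consequently, $\C(E)$ is connected if and only if the graph $\Gamma(E)$ is connected, where $\Gamma(E)$ has vertices $X_1,\dots,X_r$ and joins $X_i$ to $X_j$ when $(d_{X_i},d_{X_j})\ne0$.

An exceptional subcategory of rank two and of infinite type is either a \emph{Kronecker subcategory} or wild. Its accumulation points are its isotropic rays. There is one in the first case, spanned by the null root, and there are two in the second case. We let $\Acc_2(Q)$ be the union of the sets $\Acc(\A)$, for $\A$ wild of rank two.

\subsection{Coxeter transformation}

The Coxeter transformation is the element $C\in\mathcal W$ defined by $\langle x,y\rangle=-\langle y,Cx\rangle$. It is an isometry of the Euler form, and its spectral radius is $1$ for Dynkin and Euclidean quivers. Assume that $Q$ is connected and wild. By \cite{PT,Rin}, the spectral radius $\lambda$ is greater than $1$, both $\lambda$ and $\lambda^{-1}$ are algebraically simple eigenvalues, and every other eigenvalue has modulus strictly between them. There are strictly positive vectors $y^\pm$ with $Cy^\pm=\lambda^{\pm1}y^\pm$. The preprojective roots accumulate only to $y^-$ and the preinjective roots only to $y^+$. For a Euclidean quiver, the last sentence holds with $y^-=y^+$ the null root, which is then the only accumulation point.

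In the wild case, there are linear forms $\ell^\pm$ such that
$$\lim_{m\to\infty}\lambda^{-m}C^{\pm m}x=\ell^\pm(x)y^\pm .$$
The form $\langle y^-,-\rangle$ is a left eigenvector of $C$ for $\lambda$, hence a nonzero multiple of $\ell^+$. Therefore
\begin{equation}\label{eqPair}
(y^-,y^+)=(1-\lambda)\langle y^-,y^+\rangle\ne0 .
\end{equation}

The first half of the next proof is a form of Levinger's inequality for non-negative matrices \cite{Lev}.

\begin{Lemma}\label{LemmaCox}
Let $Q$ be connected and wild, and let $x$ be such that $C^mx\in\R^n_+$ for all $m\in\Z$. If $x$ is not a multiple of $y^-$, then $\ell^+(x)>0$. If $x$ is not a multiple of $y^+$, then $\ell^-(x)>0$.
\end{Lemma}

\begin{proof}
We claim that $C$ has no eigenvector $z\in\R^n_+$ with eigenvalue $\mu\in(\lambda^{-1},\lambda)$. The equation $Cz=\mu z$ is equivalent to $B_\mu z=z$, where $B_\mu=(A^T+\mu A)/(1+\mu)$. This matrix is non-negative and irreducible, so $z$ would be strictly positive. Put $B=B_\lambda$. Then $B^T=B_{1/\lambda}$, so $By^+=y^+$ and $B^Ty^-=y^-$. Moreover $B_\mu=(1-t)B+tB^T$ with $0<t<1$. Scale $y^+$ so that the numbers $p_i=y_i^-y_i^+$ have sum $1$. The matrix $F_{ij}=y_i^-B_{ij}y_j^+$ has row sums $p_i$ and column sums $p_j$. With $g_i=z_i/y_i^+$, we get
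$$\sum_ip_i\frac{(Bz)_i}{z_i}=\sum_{i,j}F_{ij}\frac{g_j}{g_i}\ge\sum_{i,j}F_{ij}(1+\log g_j-\log g_i)=1.$$
The inequality is strict, because $Q$ is connected and $z$ is not a multiple of $y^+$. The same inequality holds for $B^T$. Hence $1=\sum_ip_i(B_\mu z)_i/z_i>1$, a contradiction. This proves the claim.

Let $K$ be the cone of the vectors satisfying the hypothesis on $x$. Clearly $\ell^+\ge0$ on $K$. The cone $K'=K\cap\ker\ell^+$ is closed, convex, pointed and $C$-invariant, and it contains $y^-$. By the Perron-Frobenius theorem for cones \cite{Bir}, the spectral radius $\mu$ of $C$ on the span of $K'$ is an eigenvalue with an eigenvector in $K'$. Since $\ell^+(y^+)=1$, we have $\mu\ne\lambda$. By the claim, $\mu=\lambda^{-1}$, so the span of $K'$ is $\R y^-$. This proves the first statement, and the second is dual.
\end{proof}

By Lemma \ref{LemmaCone}, this applies to the accumulation points and to the positive imaginary roots.

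\section{The canonical decomposition and real vectors}

For dimension vectors $d,e$, let $\hom(d,e)$ and $\ext(d,e)$ be the minimal dimensions of $\Hom(M,N)$ and $\Ext^1(M,N)$, where $d_M=d$ and $d_N=e$. They are attained for general $M,N$, and $\hom(d,e)-\ext(d,e)=\langle d,e\rangle$. Write $d'\hookrightarrow d$ if every representation of dimension vector $d$ has a subrepresentation of dimension vector $d'$. The following is \cite[Theorems 3.3 and 5.4]{Sch2}; see \cite{CB2} for positive characteristic.

\begin{Prop}[Schofield]\label{PropSch}
We have $d\hookrightarrow d+e$ if and only if $\ext(d,e)=0$. Moreover,
$$\ext(d,e)=\max_{d'\hookrightarrow d}\,-\langle d',e\rangle=\max_{e'\hookrightarrow e}\,-\langle d,e-e'\rangle .$$
\end{Prop}

These formulas show that $\ext$ is positively homogeneous and subadditive in each variable. They also show that it is Lipschitz in each variable, with a constant proportional to the size of the other. Hence $\ext$ extends uniquely to a continuous non-negative function on $\R^n_+\times\R^n_+$, positively homogeneous and subadditive in each variable. So does $\hom=\ext+\langle-,-\rangle$.

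An exceptional subcategory $\A$ is a perpendicular category, so belonging to it is an open condition on representations. Thus the general representation with a given dimension vector of $\A$ lies in $\A$. It follows that, on the non-negative cone of $\A$, the functions $\hom$ and $\ext$ and the Schur roots are the same for $\A$ as for $Q$.

We call $x,y\in\R^n_+$ \emph{orthogonal} if $\hom$ and $\ext$ vanish on both $(x,y)$ and $(y,x)$, and we let $\cZ(Q)$ be the set of rays that are orthogonal to themselves. A real Schur root $\alpha$ has $\ext(\alpha,\alpha)=0$, and $q$ vanishes on $\Acc(Q)$. By continuity,
\begin{equation}\label{eqAccZ}
\Acc(Q)\subseteq\cZ(Q).
\end{equation}

\begin{Lemma}\label{LemmaSub}
Let $x',x'',z\in\R^n_+$ with $\ext(x',x'')=0$, and put $x=x'+x''$. Then $\hom(z,x')\le\hom(z,x)$ and $\ext(z,x'')\le\ext(z,x)$.
\end{Lemma}

\begin{proof}
Suppose first that the three vectors are integral. Take a general pair $(N,M)$ with dimension vectors $(z,x)$. By Proposition \ref{PropSch}, $M$ has a subrepresentation $M'$ of dimension vector $x'$. The map $\Hom(N,M')\to\Hom(N,M)$ is injective and the map $\Ext^1(N,M)\to\Ext^1(N,M/M')$ is surjective. This gives the result for integral vectors, hence for rational ones.

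It remains to approximate $(x',x'')$ by rational pairs on which $\ext$ vanishes. The cone $\{y\in\R^n_+\mid\ext(y,x'')=0\}$ is convex and contains the dimension vectors of the indecomposable projectives, which form a basis. Hence its rational points are dense in it. Choose such a point $d'$ close to $x'$. Using the injectives in the same way, we find a rational $d''$ close to $x''$ with $\ext(d',d'')=0$.
\end{proof}

We write the canonical decomposition of a dimension vector as $d=p_1\beta_1\oplus\cdots\oplus p_r\beta_r$, with pairwise distinct Schur roots $\beta_i$. The general representation of dimension vector $d$ is then a direct sum of indecomposables, $p_i$ of which have dimension vector $\beta_i$. For a real Schur root $\alpha$, let $r_\alpha(d)$ be its multiplicity in this decomposition. We will use the following known facts.

\begin{Prop}\label{PropKnown}
\begin{enumerate}[$(a)$]
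\item A sum of Schur roots is a canonical decomposition if and only if $\ext$ vanishes on every ordered pair of its terms \cite{Kac}.
\item We have $r_\alpha(md)=m\,r_\alpha(d)$ for every positive integer $m$ \cite[Theorem 3.8]{Sch2}.
\item If $\beta$ is an imaginary Schur root, then $\hom(\beta,\beta)=0$ \cite{Sch2}.
\item After reordering the roots $\beta_i$ of a canonical decomposition, there is an exceptional sequence $(E_1,\dots,E_r)$, cut into consecutive blocks $E_i$, such that $\beta_i$ is a Schur root of $\C(E_i)$ \cite{DW1,DW2}. In particular, the $\beta_i$ are linearly independent.
\item An isotropic Schur root is the null root of a Kronecker subcategory \cite[Proposition 5.4]{Paq}.
\end{enumerate}
\end{Prop}

For $(c)$, recall that the general representations of dimension vector $\beta$ are stable for a common weight \cite[Theorem 6.1]{Sch2} and are not all isomorphic. Statement $(d)$ is the Refinement Theorem of \cite[Section 4]{DW2}, applied to the Schur sequence formed by the $\beta_i$.

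The next theorem shows that the function $f_\alpha(d)=r_\alpha(d)s(\alpha)/s(d)$ is continuous on rays, as conjectured in \cite[Section 6]{Paq}. Polyhedral regions closely related to the sets $\{r_\alpha>0\}$ have been studied for all finite dimensional algebras by Asai \cite{As1,As2}, partly in joint work with Iyama. The proof below does not use that theory.

\begin{Theo}\label{TheoMult}
For every real Schur root $\alpha$, the function $r_\alpha$ extends to a continuous, positively homogeneous and piecewise linear function on $\R^n_+$.
\end{Theo}

\begin{proof}
Let $X$ be exceptional with $d_X=\alpha$. Let $X\to Y$ be the minimal left almost split morphism starting at $X$, and let $Y'$ be its cokernel. For any $M$, we have an exact sequence
$$0\to\Hom(Y',M)\to\Hom(Y,M)\to\Hom(X,M),$$
and the image of the last map consists of the morphisms that are not split monomorphisms. Its codimension is the multiplicity of $X$ as a direct summand of $M$. Write $\hom(N,d)$ for the dimension of $\Hom(N,M)$, with $M$ general of dimension vector $d$. Then
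$$r_\alpha(d)=\hom(X,d)-\hom(Y,d)+\hom(Y',d).$$
Crawley-Boevey \cite{CB3} proved that, for every representation $N$,
$$\lim_{m\to\infty}\frac{\hom(N,md)}{m}=\theta_N(d),\qquad\text{where}\quad\theta_N(x)=\max_{U\subseteq N}\langle d_{N/U},x\rangle .$$
By Proposition \ref{PropKnown}$(b)$, we obtain $r_\alpha=\theta_X-\theta_Y+\theta_{Y'}$. Each $\theta_N$ is a maximum of finitely many linear forms.
\end{proof}

We now take limits of canonical decompositions. Let $0\ne x\in\R^n_+$, and let $d_j\in\R^n_+$ be rational vectors tending to $x$. Rescaling the canonical decomposition of an integral multiple of $d_j$, we write $d_j=\sum_{i=1}^rp_{ij}\beta_{ij}$, with the roots ordered as in Proposition \ref{PropKnown}$(d)$. After passing to a subsequence, we may assume that $r$ does not depend on $j$, that each $p_{ij}\beta_{ij}$ tends to a vector $x_i$, and that each index $i$ is of one of the following types.
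\begin{enumerate}[(I)]
\item The $\beta_{ij}$ are all equal to one real root $\alpha$. Then $x_i=r_\alpha(x)\alpha$.
\item The $\beta_{ij}$ are pairwise distinct real roots. Then $x_i=0$ or $x_i\in\Acc(Q)$.
\item The $\beta_{ij}$ are imaginary.
\end{enumerate}
We call $x=x_1+\cdots+x_r$ a \emph{limit decomposition} of $x$. It satisfies $\ext(x_i,x_l)=0$ for $i\ne l$.

\begin{Cor}\label{CorHom}
Let $x\in\R^n_+$. Then $\hom(x,x)=0$ if and only if $r_\alpha(x)=0$ for all real Schur roots $\alpha$.
\end{Cor}

\begin{proof}
Two general representations of dimension vector $d$ share $r_\alpha(d)$ copies of the same exceptional summand. So $\hom(d,d)\ge r_\alpha(d)^2$, and this extends to real vectors by continuity. Conversely, suppose that all the $r_\alpha(x)$ vanish, and take a limit decomposition of $x$. Its terms of type (I) are zero. For the others, $\hom(x_i,x_i)=0$ by \eqref{eqAccZ} and Proposition \ref{PropKnown}$(c)$. For $i\ne l$, Lemma \ref{LemmaCone} gives $\hom(x_i,x_l)+\hom(x_l,x_i)=(x_i,x_l)\le0$. By subadditivity, $\hom(x,x)=0$.
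\end{proof}

\section{Subcategories of rank two}

In this section, we remove the weakly hyperbolic hypothesis from \cite[Theorem 5.16]{Paq}. We first compute the Coxeter transformation of a perpendicular category.

\begin{Lemma}\label{LemmaPerp}
Let $X$ be exceptional, $\alpha=d_X$, and let $C_X$ be the Coxeter transformation of $X^\perp$. Then $C_X$ is the restriction of $C\sigma_\alpha$ to $H(X^\perp)$, and we have the identity of power series
$$(1-t)\det(\Id-tC_X)=\det(\Id-tC)\Bigl(1+\sum_{m\ge1}(\alpha,C^m\alpha)t^m\Bigr).$$
\end{Lemma}

\begin{proof}
The hyperplane $H=H(X^\perp)$ is the kernel of $\langle\alpha,-\rangle$. For any $x$, we have
$$\langle\alpha,C\sigma_\alpha x\rangle=-\langle\sigma_\alpha x,\alpha\rangle=-\langle x,\alpha\rangle+(x,\alpha)=\langle\alpha,x\rangle .$$
So $C\sigma_\alpha$ preserves $H$ and is the identity on $\R^n/H$. For $x,y\in H$, we have $\langle y,C\sigma_\alpha x\rangle=-\langle\sigma_\alpha x,y\rangle=-\langle x,y\rangle$, which proves the first statement. The left side of the identity is therefore $\det(\Id-tC\sigma_\alpha)$. Now $\Id-tC\sigma_\alpha$ is the sum of $\Id-tC$ and the rank one map $x\mapsto t(\alpha,x)C\alpha$. Its determinant is thus $\det(\Id-tC)\bigl(1+t(\alpha,(\Id-tC)^{-1}C\alpha)\bigr)$.
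\end{proof}

\begin{Lemma}\label{LemmaRadius}
Let $Q$ be connected and wild. Let $X_j$ be exceptional representations whose dimension vectors $\alpha_j$ satisfy $\ch\alpha_j\to p$, where $p\in\Acc(Q)$ is on neither of the rays $y^-,y^+$. Then the spectral radius $\rho_j$ of $C_{X_j}$ tends to infinity.
\end{Lemma}

\begin{proof}
Otherwise, we may assume that the $\rho_j$ are bounded. Then so are the coefficients of the polynomials $\det(\Id-tC_{X_j})$. By Lemma \ref{LemmaPerp}, for each fixed $m\ge1$ the numbers $(\alpha_j,C^m\alpha_j)$ are bounded. Since $q(p)=0$, we have $s(\alpha_j)\to\infty$, and hence $(p,C^mp)=0$ for all $m\ge1$.

On the other hand, $(p,y^+)=(\lambda^{-m}C^{-m}p,y^+)$ for all $m$, so $(p,y^+)=\ell^-(p)(y^-,y^+)$. Therefore
$$\lim_{m\to\infty}\lambda^{-m}(p,C^mp)=\ell^+(p)\,\ell^-(p)\,(y^-,y^+).$$
This is nonzero by Lemma \ref{LemmaCox} and \eqref{eqPair}, a contradiction.
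\end{proof}

\begin{Theo}\label{TheoRankTwo}
Let $Q$ be connected and wild. Then $\Acc(Q)=\overline{\Acc_2(Q)}$.
\end{Theo}

\begin{proof}
The right side is contained in the left side, which is closed. By \cite[Proposition 5.9]{Paq} and its dual, the special eigenvectors $y^\pm$ of any connected wild quiver lie in the closure of its set $\Acc_2$. So let $p$, $X_j$, $\alpha_j$ and $\rho_j$ be as in Lemma \ref{LemmaRadius}. For large $j$ we have $\rho_j>1$, so $X_j^\perp$ has a wild connected component $\B_j$ with spectral radius $\rho_j$. Let $v_j$ be the vector $y^-$ of $\B_j$, scaled so that $s(v_j)=1$ in $\R^n$. Then $v_j\in\overline{\Acc_2(\B_j)}\subseteq\overline{\Acc_2(Q)}$. By Lemma \ref{LemmaPerp}, $C\sigma_{\alpha_j}v_j=\rho_j^{-1}v_j$, that is,
$$v_j-(v_j,\alpha_j)s(\alpha_j)\,\ch\alpha_j=\rho_j^{-1}C^{-1}v_j .$$
The right side tends to $0$. Summing the entries, we see that $(v_j,\alpha_j)s(\alpha_j)\to1$. Hence $v_j-\ch\alpha_j\to0$, and $v_j\to p$.
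\end{proof}

We deduce that the real Schur roots near an accumulation point never lie in a hyperplane. The device of reflecting a fixed vector in larger and larger roots comes from \cite{HLR,DHR}.

\begin{Cor}\label{CorSpan}
Let $Q$ be connected, $u\in\Acc(Q)$, and let $\phi$ be a nonzero linear form on $\R^n$. Then there are pairwise distinct real Schur roots $\alpha_j$ with $\ch\alpha_j\to\ch u$ and $\phi(\alpha_j)\ne0$.
\end{Cor}

\begin{proof}
We use induction on $n$. For each $m\ge0$, the images under $C^{-m}$ of the dimension vectors of the indecomposable projectives form a basis of preprojective roots. This settles the case $u=y^-$, and $u=y^+$ is dual. So we may assume that $Q$ is wild and $n\ge3$.

The points $u$ satisfying the conclusion form a closed set. By Theorem \ref{TheoRankTwo}, we may thus assume that $u\in\Acc(\A)$ for a connected exceptional subcategory $\A=\C(E)$ of rank less than $n$. Choose $\A$ of maximal rank with these properties. If $\phi$ is nonzero on $H(\A)$, we apply the induction hypothesis to $\A$. Suppose that $\phi$ vanishes on $H(\A)$. Complete $E$ on the right to an exceptional sequence of length $n$. Its graph is connected, so for one of the new terms $Y$ the form $(-,d_Y)$ is nonzero on $H(\A)$. Then $\C(E,Y)$ is connected. By maximality it has rank $n$, so $\phi(d_Y)\ne0$.

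By induction, there are pairwise distinct real Schur roots $\gamma_j$ of $\A$ with $\ch\gamma_j\to\ch u$ and $(\gamma_j,d_Y)\ne0$. Up to sign, the vectors $d_Y-(\gamma_j,d_Y)\gamma_j$ are real Schur roots, and $\phi$ does not vanish on them. Since $|(\gamma_j,d_Y)|\ge1$, their heights tend to infinity and their rays tend to that of $u$.
\end{proof}

\section{Rational accumulation points}

We first show that orthogonal isotropic Schur roots come from Kronecker subcategories that do not interact at all.

\begin{Lemma}\label{LemmaKron}
Let $\delta_1,\dots,\delta_r$ be distinct isotropic Schur roots with $\ext(\delta_i,\delta_j)=0$ for $i\ne j$. Then there is an exceptional sequence $(U_1,V_1,\dots,U_r,V_r)$ such that $\K_i=\C(U_i,V_i)$ is a Kronecker subcategory with null root $\delta_i$, and there are no morphisms and no extensions between $\K_i$ and $\K_j$ for $i\ne j$.
\end{Lemma}

\begin{proof}
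The sum of the $\delta_i$ is a canonical decomposition. Apply Proposition \ref{PropKnown}$(d)$, and then Proposition \ref{PropKnown}$(e)$ in each block. After reordering the $\delta_i$, this gives a sequence with the first property. It remains to see that $\A=\C(U_i,V_i,U_j,V_j)$ is disconnected for $i<j$.

The numbers $\langle\delta_i,\delta_j\rangle$ and $\langle\delta_j,\delta_i\rangle$ are non-negative, and their sum is at most $0$ by Lemma \ref{LemmaCone}. So the Euler form vanishes on the plane $P$ spanned by $\delta_i,\delta_j$. As it is non-degenerate on the four dimensional space $H(\A)$, we have $P=\{z\in H(\A)\mid\langle P,z\rangle=0\}$. The relation defining the Coxeter transformation of $\A$ now shows that this transformation preserves $P$.

Suppose that $\A$ is connected. It has two independent isotropic vectors, so it is wild. One of $\delta_i,\delta_j$ is not a multiple of its special eigenvector $y^-$, so $y^+\in P$ by Lemma \ref{LemmaCox}. Similarly, $y^-\in P$. This contradicts \eqref{eqPair}.
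\end{proof}

The next lemma adds a multiple of a null root to an accumulation point.

\begin{Lemma}\label{LemmaGlue}
Let $\K$ be a Kronecker subcategory with null root $\delta$. Let $\B\subseteq\K^\perp$ be a connected exceptional subcategory such that $(\delta,-)$ is nonzero on $H(\B)$. If $u\in\Acc(\B)$ and $(u,-)$ vanishes on $H(\K)$, then $u+t\delta\in\Acc(Q)$ for all $t>0$.
\end{Lemma}

\begin{proof}
We may assume that $s(u)=1$. Let $\beta$ be a simple root of $\K$, so that $\beta+m\delta$ is a real Schur root of $\K$ for all $m\ge0$. By Corollary \ref{CorSpan}, there are pairwise distinct real Schur roots $\alpha_j$ of $\B$ with $\ch\alpha_j\to u$ and $(\alpha_j,\delta)\ne0$. Put
$$h_j=s(\alpha_j),\qquad a_j=-(\alpha_j,\delta),\qquad b_j=(\alpha_j,\beta).$$
The hypothesis on $u$ gives $a_j=o(h_j)$ and $b_j=o(h_j)$. The vector $\sigma_{\alpha_j}(\delta)=\delta+a_j\alpha_j$ is non-negative and $a_j$ is a nonzero integer, so $a_j\ge1$ for large $j$. For $m\ge1$, the vector
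$$\sigma_{\beta+m\delta}(\alpha_j)=\alpha_j+g_j(m)\Bigl(\delta+\frac1m\beta\Bigr),\qquad\text{where}\quad g_j(m)=a_jm^2-b_jm,$$
is a real Schur root up to sign.

Let $m_j$ be the least positive integer with $g_j(m_j)\ge th_j$. For fixed $m$ we have $g_j(m)=o(h_j)$, so $m_j\to\infty$. From $g_j(m_j-1)<th_j$, we get
$$0<a_j(m_j-1)<\frac{th_j}{m_j-1}+b_j=o(h_j).$$
Hence $g_j(m_j)-g_j(m_j-1)=a_j(2m_j-1)-b_j=o(h_j)$, and $g_j(m_j)/h_j\to t$. The real Schur roots $\sigma_{\beta+m_j\delta}(\alpha_j)$, divided by $h_j$, therefore tend to $u+t\delta$.
\end{proof}

\begin{Prop}\label{PropSimplex}
Let $Q$ be connected, and let $\delta_1,\dots,\delta_r$ be distinct isotropic Schur roots with $\ext(\delta_i,\delta_j)=0$ for $i\ne j$. Then $t_1\delta_1+\cdots+t_r\delta_r\in\Acc(Q)$ for all positive real numbers $t_i$.
\end{Prop}

\begin{proof}
We use induction on $r$. The case $r=1$ follows from Proposition \ref{PropKnown}$(e)$. Let $r\ge2$, and complete the sequence of Lemma \ref{LemmaKron} on the right to an exceptional sequence $E$ of length $n$. In the connected graph $\Gamma(E)$, contract each edge $\{U_i,V_i\}$ to a vertex $\K_i$. Choose a minimal tree in this graph containing $\K_1,\dots,\K_r$. Its leaves are among the $\K_i$. As the pairs $(U_i,V_i)$ may be permuted freely in $E$, we may assume that $\K_1$ is a leaf.

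Let $\B$ be generated by the other vertices of the tree. This is a connected exceptional subcategory of $\K_1^\perp$ containing $\K_2,\dots,\K_r$, and the category $\A$ generated by $\K_1$ and $\B$ is connected as well. By induction, $u=\sum_{i\ge2}t_i\delta_i$ lies in $\Acc(\B)$. By Lemma \ref{LemmaKron}, $(u,-)$ vanishes on $H(\K_1)$.

If $(\delta_1,-)$ vanished on $H(\B)$, it would vanish on $H(\A)$. A connected quiver with a nonzero non-negative vector in the radical of its Tits form is Euclidean \cite[Chapter 4]{KacBook}. This is impossible, since $\A$ has the independent isotropic vectors $\delta_1,\delta_2$. So Lemma \ref{LemmaGlue} applies.
\end{proof}

We can now complete \cite[Theorem 5.5]{Paq}, which contains the implication from $(1)$ to $(3)$ below.

\begin{Theo}\label{TheoRational}
Let $Q$ be connected. The following are equivalent for a nonzero dimension vector $d$.
\begin{enumerate}[$(1)$]
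\item The ray of $d$ is an accumulation point of real Schur roots.
\item $\hom(d,d)=\ext(d,d)=0$.
\item The canonical decomposition of $d$ involves only isotropic Schur roots.
\end{enumerate}
\end{Theo}

\begin{proof}
By \eqref{eqAccZ}, $(1)$ implies $(2)$. Assume $(2)$, and let $d=p_1\beta_1\oplus\cdots\oplus p_r\beta_r$ be the canonical decomposition. By Corollary \ref{CorHom}, the $\beta_i$ are imaginary. By Lemma \ref{LemmaCone}, all the terms of $0=(d,d)=\sum_{i,j}p_ip_j(\beta_i,\beta_j)$ are non-positive. So they vanish, and $(3)$ holds. Finally, $(3)$ implies $(1)$ by Proposition \ref{PropSimplex}.
\end{proof}

\begin{Exam}\label{ExFive}
Consider the quiver $1\rightrightarrows2\rightarrow5\leftarrow3\leftleftarrows4$. The vector $d=(1,1,1,1,0)$ has canonical decomposition $(1,1,0,0,0)\oplus(0,0,1,1,0)$, so it is an accumulation point of real Schur roots. Its support is disconnected, so its ray contains no root. This answers the question in \cite[Section 6]{Paq}. By Lemma \ref{LemmaKron}, there is no such example for a connected quiver with at most four vertices.
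\end{Exam}

\section{Isotropic Schur rays}

A nonzero $x\in\R^n_+$ spans a \emph{Schur ray} if, whenever $x=x'+x''$ with $x',x''\in\R^n_+$ and $\ext(x',x'')=\ext(x'',x')=0$, the vectors $x',x''$ are multiples of $x$. We denote by $\cS(Q)$ the set of Schur rays with $q(x)=0$.

\begin{Lemma}\label{LemmaSchurRay}
If $\A$ is an exceptional subcategory of rank two, then $\Acc(\A)\subseteq\cS(Q)$. The rational points of $\cS(Q)$ are the rays of the isotropic Schur roots.
\end{Lemma}

\begin{proof}
Write $\A=\C(F)^\perp$, and let $x\in\Acc(\A)$. We have $\hom(z,x)=\ext(z,x)=0$ when $z=d_R$ with $R$ in $F$, and also when $z=x$. Suppose that $x=x'+x''$ as in the definition. Applying Lemma \ref{LemmaSub} in both orders, we get $\langle z,x'\rangle=0$ for these $z$. So $x'\in H(\A)$ and $\langle x,x'\rangle=0$. The Euler form is non-degenerate on the plane $H(\A)$ and $\langle x,x\rangle=0$, so $x'$ is a multiple of $x$.

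By Proposition \ref{PropKnown}$(e)$, it follows that the isotropic Schur roots lie in $\cS(Q)$. Conversely, the canonical decomposition of a dimension vector on a Schur ray involves only one root.
\end{proof}

The main task is to show that every point of $\cS(Q)$ is an accumulation point. The proof is an induction through exceptional subcategories. These can be very distorted inside $\R^n$, so we need a statement that does not refer to a norm, and that holds on the larger closed set
$$\mathcal I(Q)=\{x\in\R^n_+\mid\hom(x,x)=0\}.$$

There are only finitely many monic integer polynomials of degree at most $n$ whose roots all have modulus at most $2$. Hence we may fix $\kappa\ge1$ such that $\lambda/(\lambda-1)\le\kappa$ for the spectral radius $\lambda$ of every connected wild quiver with at most $n$ vertices. We say that $u,v\in\R^n_+$ are \emph{linked} if
$$\max\{\ext(u,v),\ext(v,u)\}\le\kappa\,|(u,v)| .$$
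This condition is closed, and it is unchanged when $u$ and $v$ are rescaled separately. It can be checked in any exceptional subcategory whose non-negative cone contains $u$ and $v$.

\begin{Lemma}\label{LemmaLinked}
\begin{enumerate}[$(1)$]
\item Let $(E,F)$ be an exceptional sequence cut into two blocks. Let $u$ be a real Schur root or an accumulation point of $\C(E)$, and let $v$ be a real Schur root or an accumulation point of $\C(F)$. Then $u,v$ are linked.
\item If $Q$ is connected and wild, then $y^+$ is linked to every $u\in\Acc(Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(1)$, we may assume by continuity that $u=d_X$ and $v=d_Y$, where $(X,Y)$ is an exceptional sequence. Then $\ext(u,v)=0$ and $(u,v)=\langle v,u\rangle$. One of $\Hom(Y,X)$ and $\Ext^1(Y,X)$ vanishes, so $\ext(v,u)\le|(u,v)|$.

For $(2)$, the case $u=y^+$ follows from \eqref{eqAccZ}. Otherwise, $u$ is a limit of rays of exceptional representations $X$ that are not preinjective, while $y^+$ is a limit of rays of preinjective representations $J$. Since $\Hom(J,X)=\Ext^1(X,J)=0$, we get $\ext(u,y^+)=0$ and $\ext(y^+,u)=-\langle y^+,u\rangle$. Now $\langle y^+,u\rangle=-\lambda\langle u,y^+\rangle$, so $(y^+,u)=(1-\lambda^{-1})\langle y^+,u\rangle$. Hence $\ext(y^+,u)=\frac{\lambda}{\lambda-1}|(y^+,u)|$.
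\end{proof}

\begin{Prop}\label{PropDecomp}
Every $x\in\mathcal I(Q)$ is a sum of at most $n$ pairwise linked vectors of $\Acc(Q)$.
\end{Prop}

\begin{proof}
We keep $\kappa$ fixed and use induction on the number of vertices. By Carath\'eodory's theorem, the bound on the number of terms is automatic. If $Q$ is disconnected, we apply the induction hypothesis to each component, since vectors on different components are linked. Note that $q(x)=-\ext(x,x)\le0$. So $x=0$ if $Q$ is Dynkin, and $x$ is a multiple of the null root if $Q$ is Euclidean.

Assume that $Q$ is connected and wild. Let $t\ge0$ be maximal such that $x'=x-ty^+$ lies in $\mathcal I(Q)$. By Lemma \ref{LemmaLinked}$(2)$, it is enough to prove the statement for $x'$. If $x'$ has a zero entry, we apply the induction hypothesis to its support. Otherwise, $x'-\varepsilon y^+$ lies in $\R^n_+\setminus\mathcal I(Q)$ for all small $\varepsilon>0$. Hence $x'$ is the limit of rational vectors $d_j\in\R^n_+\setminus\mathcal I(Q)$. We use them to form a limit decomposition, with
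$$d_j=\sum_{i=1}^rp_{ij}\beta_{ij}.$$

For each $j$, let $(E_{1j},\dots,E_{rj})$ be given by Proposition \ref{PropKnown}$(d)$. By Corollary \ref{CorHom}, one of $\beta_{1j},\dots,\beta_{rj}$ is real. So if $\beta_{ij}$ is imaginary, then $r\ge2$ and $\C(E_{ij})$ has smaller rank than $Q$. In that case $\hom(\beta_{ij},\beta_{ij})=0$, and by induction $p_{ij}\beta_{ij}$ is a sum of at most $n$ pairwise linked accumulation points of $\C(E_{ij})$. Substitute these sums in $d_j$, and leave the real roots as they are. By Lemma \ref{LemmaLinked}$(1)$, this expresses $d_j$ as a sum of at most $n^2$ pairwise linked vectors.

These vectors are non-negative, hence bounded. Passing to a subsequence, we may assume that their number is constant and that they all converge. The limits are pairwise linked and have sum $x'$. Those coming from an index of type (I) are zero, by Corollary \ref{CorHom}. Each of the others is zero or lies in $\Acc(Q)$, since $\Acc(Q)$ is closed.
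\end{proof}

In particular, every imaginary Schur root lies in the convex cone spanned by $\Acc(Q)$. This is an analogue for Schur roots of the description of the imaginary cone in \cite[Section 5.8]{KacBook}. We come to the main result of the paper.

\begin{Theo}\label{TheoMain}
Let $Q$ be a connected acyclic quiver.
\begin{enumerate}[$(1)$]
\item A nonzero vector lies in $\cZ(Q)$ if and only if it is a sum of pairwise orthogonal vectors of $\Acc(Q)$.
\item We have $\Acc(Q)=\overline{\cS(Q)}$.
\end{enumerate}
\end{Theo}

\begin{proof}
A sum of pairwise orthogonal accumulation points lies in $\cZ(Q)$, by \eqref{eqAccZ} and subadditivity. Conversely, let $x\in\cZ(Q)$ and write $x=u_1+\cdots+u_r$ as in Proposition \ref{PropDecomp}. We have $0=(x,x)=\sum_{i,j}(u_i,u_j)$, and each term is non-positive by Lemma \ref{LemmaCone}. So all the $(u_i,u_j)$ vanish. As the $u_i$ are linked, $\ext(u_i,u_j)=0$ for all $i,j$. Then $\hom(u_i,u_j)+\hom(u_j,u_i)=(u_i,u_j)=0$, which proves $(1)$.

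Let $x\in\cS(Q)$. By subadditivity of $\ext$, all the terms of a limit decomposition of $x$ are multiples of $x$. So the ray of $x$ is a limit of rays of Schur roots. Every Schur root $\beta$ satisfies $\hom(\beta,\beta)\,\ext(\beta,\beta)=0$, hence so does $x$. Since $q(x)=0$, we get $x\in\cZ(Q)$. Now write $x=u_1+\cdots+u_r$ as in $(1)$. As $x$ spans a Schur ray, it is a multiple of $u_1$. Thus $\cS(Q)\subseteq\Acc(Q)$, and $\overline{\cS(Q)}\subseteq\Acc(Q)$.

The reverse inclusion is trivial if $Q$ is Dynkin, and follows from Lemma \ref{LemmaSchurRay} if $Q$ is Euclidean. If $Q$ is wild, Theorem \ref{TheoRankTwo} and Lemma \ref{LemmaSchurRay} give $\Acc(Q)=\overline{\Acc_2(Q)}\subseteq\overline{\cS(Q)}$.
\end{proof}

In the setting of \cite[Theorem 5.16]{Paq}, no closure is needed: one obtains $\Acc(Q)$ from the quadric $q=0$ by removing one open piecewise linear region for each real Schur root.

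\begin{Cor}\label{CorWeak}
Let $Q$ be connected, and suppose that the quadric $q=0$ contains no plane through the origin. This holds, for instance, if $Q$ is weakly hyperbolic. Then
$$\Acc(Q)=\cS(Q)=\cZ(Q)=\{x\mid q(x)=0\text{ and }r_\alpha(x)=0\text{ for all real Schur roots }\alpha\}.$$
\end{Cor}

\begin{proof}
The last equality is Corollary \ref{CorHom}, and we know that $\cS(Q)\subseteq\Acc(Q)\subseteq\cZ(Q)$. Let $x\in\cZ(Q)$ and suppose that $x=x'+x''$ with $\ext(x',x'')=\ext(x'',x')=0$. By Lemma \ref{LemmaSub}, $\hom(x,-)$ and $\ext(x,-)$ vanish at $x'$ and $x''$. By its dual, the same holds for $\hom(-,x)$ and $\ext(-,x)$. Applying Lemma \ref{LemmaSub} once more, with $z=x'$, we get $q(x')=0$. So $q$ vanishes on the span of $x$ and $x'$, which must be a line. Hence $x\in\cS(Q)$.
\end{proof}

Theorem \ref{TheoRational} and Corollary \ref{CorWeak} suggest that $\Acc(Q)=\cZ(Q)$ for every connected quiver. We now show that this is false.

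\begin{Exam}\label{ExCounter}
Let $Q$ have vertices $0,1,2,3,4$, with four arrows $1\to2$, four arrows $3\to4$, and four arrows $i\to0$ for each $i\ge1$. Let $\mu=2+\sqrt3$, so that $\mu^2=4\mu-1$. The vectors
$$v=(0,\mu,1,0,0)\qquad\text{and}\qquad v'=(0,0,0,\mu,1)$$
are accumulation points of two full subquivers that are disjoint and not joined by an arrow. So they are orthogonal, and $x=2v+v'$ lies in $\cZ(Q)$. We claim that $x$ is not even a limit of rays of positive real roots.

Consider the linear forms
\begin{align*}
L_1(z)&=\mu z_1-z_2+2(\mu-1)z_0, & L_2(z)&=\mu z_2-z_1+2(\mu-1)z_0,\\
L_3(z)&=\mu z_3-z_4+2(\mu-1)z_0, & L_4(z)&=\mu z_4-z_3+2(\mu-1)z_0.
\end{align*}
The simple reflection $\sigma_1$ replaces $z_1$ by $4z_2+4z_0-z_1$. A direct computation gives $L_1\circ\sigma_1=\mu L_2$ and $L_2\circ\sigma_1=\mu^{-1}L_1$, while $L_3$ and $L_4$ are fixed. Symmetric formulas hold for $\sigma_2,\sigma_3,\sigma_4$.

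Let $\alpha$ be a positive real root with $\alpha_0>0$. Its orbit under the group generated by $\sigma_1,\dots,\sigma_4$ consists of positive roots. Let $\gamma$ have minimal height in this orbit. Then $(\gamma,e_i)\le0$ for $i\ge1$. Since $(\gamma,\gamma)>0$, we must have $(\gamma,e_0)>0$, that is, $\gamma_1+\cdots+\gamma_4<\gamma_0/2$. Hence, for $1\le i\le4$,
$$4.9<2\mu-\tfrac52\le\frac{L_i(\gamma)}{\gamma_0}\le\tfrac52\mu-2<7.35 .$$
The ratio of any two of the $L_i(\gamma)$ thus lies in $[\frac23,\frac32]$. It follows that
$$\frac{L_1(\alpha)}{L_3(\alpha)}\in\bigcup_{m\in\Z}\mu^m\bigl[\tfrac23,\tfrac32\bigr].$$
This set is closed in $(0,\infty)$, and it does not contain $2$ because $\frac32<2<\frac23\mu$. But $L_1(x)=2L_3(x)>0$, so $x$ is not a limit of such roots. Finally, a root with $\alpha_0=0$ is supported on $\{1,2\}$ or on $\{3,4\}$, and these roots do not approach $x$ either. This proves the claim.
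\end{Exam}

\section{Concluding remarks}

For every connected acyclic quiver, we have obtained
$$\cS(Q)\ \subseteq\ \overline{\cS(Q)}=\Acc(Q)\ \subseteq\ \cZ(Q).$$
The first inclusion is strict in Example \ref{ExFive} and the second is strict in Example \ref{ExCounter}. Thus the closure cannot be omitted from Theorem \ref{TheoMain}, and the criterion of Theorem \ref{TheoRational} does not extend to all real vectors. The two examples differ in the rate of growth of the real roots of the subquivers involved. It is linear for the Kronecker quiver, which is why Lemma \ref{LemmaGlue} reaches every value of $t$. It is exponential for a wild quiver with two vertices, and this leaves gaps.

\medskip

Although the point $x$ of Example \ref{ExCounter} is not a limit of real Schur roots, it is a limit of rays of rigid representations, as one sees by approximating $v$ and $v'$ separately. We do not know whether this is true of every point of $\cZ(Q)$. A related question is whether Lemma \ref{LemmaKron} extends to irrational rays, that is, whether two distinct orthogonal points of $\cS(Q)$ always lie in different connected components of some exceptional subcategory.

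\begin{thebibliography}{99}

\bibitem{As1} S. Asai, \emph{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.

\bibitem{As2} S. Asai, \emph{The interval neighborhoods in the real Grothendieck groups}, arXiv:2604.17962.

\bibitem{Bir} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967), 274--276.

\bibitem{CB1} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993), 117--124.

\bibitem{CB2} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem{CB3} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem{DW1} H. Derksen and J. Weyman, \emph{On the canonical decomposition of quiver representations}, Compositio Math. 133 (2002), 245--265.

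\bibitem{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem{DHR} M. Dyer, C. Hohlweg and V. Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. 284 (2016), 715--780.

\bibitem{HLR} C. Hohlweg, J.-P. Labb\'e and V. Ripoll, \emph{Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. 66 (2014), 323--353.

\bibitem{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982), 141--162.

\bibitem{KacBook} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Lev} B. W. Levinger, \emph{An inequality for nonnegative matrices}, Notices Amer. Math. Soc. 17 (1970), 260.

\bibitem{Paq} C. Paquette, \emph{Accumulation points of real Schur roots}, arXiv:1503.02054.

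\bibitem{PW} C. Paquette and J. Weyman, \emph{Isotropic Schur roots}, arXiv:1605.05719.

\bibitem{PT} J. A. de la Pe\~na and M. Takane, \emph{Spectral properties of Coxeter transformations and applications}, Arch. Math. 55 (1990), 120--134.

\bibitem{Rin} C. M. Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. 300 (1994), 331--339.

\bibitem{Sch1} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem{Sch2} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\end{thebibliography}

\end{document}
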